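\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Pu}{\mathbb{P}_{u}}
\newcommand{\HSPu}{\mathbb{HSP}_{u}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\BP}{\mathrm{BP}}

\begin{document}

\title{Cube terms and the Baker-Pixley theorem for classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
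\maketitle

\begin{abstract}
Let $\cM$ be a class of algebras, and let $f$ be an operation given on each of its members. When $\cM$ has a $(d+1)$-ary near-unanimity term, $f$ is known to be a term as soon as it preserves the subalgebras of products of $d$ ultraproducts of members of $\cM$. We prove that for $d\geq 3$ a $(d+1)$-cube term is enough, provided that $\cM$ satisfies the conclusion of J\'{o}nsson's lemma (as it always does in the near-unanimity case). In particular, three factors suffice for such a class with a Maltsev term. The result holds also for $d=2$ when abelian congruences are torsion-free. We then show that none of these hypotheses can be weakened: for every $d\geq 2$ we determine exactly which varieties force the theorem to hold in their expansions, both with and without the J\'{o}nsson condition.
\end{abstract}

\section*{Introduction}

Let $\cL$ be a language without relation symbols, let $f\notin\cL$ be an $n$-ary function symbol, $n\geq 1$, and let $\cK$ be a class of $(\cL\cup\{f\})$-algebras. An $\cL$-term $t$ \emph{represents} $f$ in $\cK$ if $\cK\vDash f(\vec{x})\approx t(\vec{x})$. When such a term exists, the following holds for every positive integer $d$.

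\begin{enumerate}
\item[(S$_d$)] For all $\bA_1,\ldots,\bA_d\in\Pu(\cK)$, every subuniverse of $(\bA_1\times\ldots\times\bA_d)_{\cL}$ is closed under $f$.
\end{enumerate}

\noindent Here $\Pu$ stands for ultraproducts and the subscript $\cL$ for reducts. We say that a class $\cM$ of $\cL$-algebras has the \emph{Baker-Pixley property} $\BP_d$ if $f$ is representable in every such class $\cK$ that satisfies (S$_d$) and $\cK_{\cL}=\cM$. The weaker property $\BP_\omega$ is defined in the same way, with (S$_d$) assumed for all $d$.

Baker and Pixley \cite{BP} proved that a finite algebra with a $(d+1)$-ary near-unanimity term has $\BP_d$. As the final application of their definability theorems, Campercholi and Vaggione \cite[Section 6]{CV} established $\BP_2$ for two kinds of classes: those with a majority term that lie in a locally finite variety, and those generating an arithmetical variety whose finitely subdirectly irreducible members form a universal class. They asked whether a majority term alone suffices. Vaggione \cite{Va} answered this by showing that every class with a $(d+1)$-ary near-unanimity term has $\BP_d$. Other proofs are given in \cite{CV2} and, for single algebras, in \cite{KS-ultra}. A counterpart for infinite systems of congruences was recently obtained by Campercholi \cite{Ca}. Outside the near-unanimity setting, Kearnes and Szendrei \cite{KS-ultra} proved that simple modules have $\BP_\omega$; in their terminology, the clone of a simple module is \emph{ultralocally closed}.

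In this paper we extend the Baker-Pixley theorem for classes to cube terms. These include near-unanimity terms and Maltsev terms, and so are present in groups, rings, modules, loops and Lie algebras. Call $\cM$ a \emph{J\'{o}nsson class} if every subdirectly irreducible member of $\V(\cM)$ belongs to $\HSPu(\cM)$. By J\'{o}nsson's lemma \cite{Jo}, every class generating a congruence distributive variety is of this kind. So is every subclass of a variety that contains the subdirectly irreducible members of that variety. Our main result is the following.

\begin{quote}
\emph{For $d\geq 3$, every J\'{o}nsson class with a $(d+1)$-cube term has $\BP_d$. The same is true for $d=2$ if, in the variety it generates, the blocks of abelian congruences are torsion-free groups.}
\end{quote}

\noindent No finiteness assumption is made on the language or on the algebras. All the results on $\BP_d$ and $\BP_\omega$ quoted above are special cases. We also prove the converse. If all J\'{o}nsson classes of expansions of members of a variety $\cV$ have $\BP_d$, then $\cV$ has a $(d+1)$-cube term and, for $d=2$, satisfies the torsion condition. If the word ``J\'{o}nsson'' is deleted, then $\cV$ must have a $(d+1)$-ary near-unanimity term.

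For a single finite algebra the relevance of cube terms is well known. Aichinger, Mayr and McKenzie \cite{AMM} showed that a finite algebra with a cube term has $\BP_d$ for some $d$. In the residually small case, Kearnes and Szendrei obtained a bound that depends on the size of the algebra \cite{KS-par}, as well as dualizability results \cite{KS-dual}. For J\'{o}nsson classes our bound depends only on the cube term.

Section 2 contains the core of the argument, a Chinese remainder theorem for algebras with a cube term (Theorem \ref{crt}). In Section 3 we deduce the interpolation theorem (Theorem \ref{main}) and apply it to Maltsev varieties, finite algebras and modules. Section 4 is devoted to the converses (Theorems \ref{char} and \ref{char-nu}).

\section{Notation}

All classes are non-empty, and the operators $\mathbb{H}$, $\mathbb{S}$, $\Pu$ and $\V$ have their usual meaning. Recall that $\HSPu(\cK)$ is closed under $\mathbb{H}$, $\mathbb{S}$ and $\Pu$. If $\cV$ is a variety of $\cL_0$-algebras, a \emph{class over} $\cV$ is a class $\cM$ of algebras in some language containing $\cL_0$ such that $\cM_{\cL_0}\subseteq\cV$. In that case $\V(\cM)$ is also a class over $\cV$.

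We write $\Delta$ and $\nabla$ for the bounds of $\Con(\bA)$, and $\theta^{\bA}(a,b)$ for the congruence generated by $(a,b)$. A congruence is \emph{meet irreducible} if it is not the intersection of two strictly larger ones; this includes $\nabla$. A congruence $\theta$ is \emph{completely meet irreducible} (c.m.i.) if there is a least congruence $\theta^{\ast}$ strictly above it, that is, if $\bA/\theta$ is subdirectly irreducible. Every congruence is an intersection of c.m.i.\ congruences. When $\Con(\bA)$ is modular, $\psi\mapsto\psi\cap\gamma$ is an isomorphism from the interval $[\theta,\theta\vee\gamma]$ onto $[\theta\cap\gamma,\gamma]$. Hence:

\begin{enumerate}
\item[(M)] If $\theta$ is c.m.i.\ and $\gamma\nsubseteq\theta$, then $\theta^{\ast}\cap\gamma$ is the least element of $[\theta\cap\gamma,\gamma]$ other than $\theta\cap\gamma$.
\end{enumerate}

\noindent A \emph{diamond} of $\bA$ is an interval of $\Con(\bA)$ that has length two and at least three atoms.

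Let $k\geq 2$. A term $c$ is a \emph{$k$-cube term} for a class \cite{BIMMVW} if there is a matrix with $k$ rows and entries in $\{x,y\}$, with a $y$ in every column, such that the class satisfies $c(\vec{r})\approx x$ for every row $\vec{r}$. A Maltsev term is a $2$-cube term, a $k$-ary near-unanimity term is a $k$-cube term, and every $k$-cube term is a $(k+1)$-cube term. We rely on two published facts.

\begin{enumerate}
\item[(F1)] (\cite{BIMMVW} and \cite[Theorem 3.5]{KS-par}.) A variety with a $k$-cube term is congruence modular and has a $(k+3)$-ary term $P$, called a \emph{parallelogram term}, satisfying
\begin{align*}
P(x,x,y;\,z,y,\ldots,y)&\approx y,\\
P(y,x,x;\,y,\ldots,y,z,y,\ldots,y)&\approx y,
\end{align*}
where in the second line $z$ is in any of the places $2,\ldots,k$ after the semicolon.

\item[(F2)] (\cite[Chapter 5]{FM}.) A congruence modular variety $\cV$ has a term $m$ satisfying $m(x,x,y)\approx y$ and the following. If $\alpha$ is an abelian congruence of $\bA\in\cV$, then each $\alpha$-block, with any of its elements as zero, is an abelian group in which $m(a,b,c)=a-b+c$. Furthermore, $m$ is a homomorphism from $\{(a,b,c):a\mathrel{\alpha}b\mathrel{\alpha}c\}\leq\bA^3$ to $\bA$.
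\end{enumerate}

The term $m$ is built from Day terms, so it serves also for every variety over $\cV$. Since $m$ is a Maltsev operation on each $\alpha$-block, the congruences below $\alpha$ permute, and every reflexive subuniverse of $\bA^2$ contained in $\alpha$ is a congruence. We call $\cV$ \emph{torsion-free} if all the groups in (F2) are torsion-free. Congruence distributive varieties are torsion-free, because their abelian congruences are trivial. So is every variety over the variety of rational vector spaces, where the blocks are cosets of subspaces.

\section{Systems of congruences}

A \emph{system} in an algebra $\bA$ is a finite list of pairs $(u_1,\pi_1),\ldots,(u_r,\pi_r)$ with $u_i\in A$ and $\pi_i\in\Con(\bA)$. It is \emph{covering} if every c.m.i.\ congruence of $\bA$ contains some $\pi_i$. An element $u$ is a \emph{solution modulo} $\alpha\in\Con(\bA)$ if
\begin{equation*}
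(u,u_i)\in\alpha\vee\pi_i\quad\text{for }i=1,\ldots,r,
\end{equation*}
and a \emph{solution} is a solution modulo $\Delta$. A solution modulo $\alpha$ is also a solution modulo every larger congruence. For covering systems we have uniqueness:

\begin{enumerate}
\item[(U)] The solutions modulo $\alpha$, if there are any, form exactly one $\alpha$-block.
\end{enumerate}

\noindent Indeed, they form a union of blocks. Each c.m.i.\ congruence above $\alpha$ contains some $\alpha\vee\pi_i$, and so identifies any two of them.

\begin{theorem}
\label{crt}Let $d\geq 2$ and let $\bA$ be an algebra with a $(d+1)$-cube term. If $d=2$, assume that $\bA$ has no finite diamond. For a covering system in $\bA$, the following are equivalent:

\begin{enumerate}
\item[(1)] The system has a solution.

\item[(2)] For all meet irreducible $\theta_1,\ldots,\theta_d\in\Con(\bA)$, some element of $A$ is a solution modulo each of $\theta_1,\ldots,\theta_d$.
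\end{enumerate}
\end{theorem}

The proof needs two lemmas. The first replaces the fact that meet irreducible elements of a distributive lattice are meet prime.

\begin{lemma}
\label{modular}Suppose that $\Con(\bA)$ is modular, $\theta$ is c.m.i.\ and $\beta\cap\gamma\subseteq\theta$. Then there are congruences $\theta_1\supseteq\beta$ and $\theta_2\supseteq\gamma$, each c.m.i.\ or equal to $\nabla$, such that $\theta_1\cap\theta_2\subseteq\theta$.
\end{lemma}

\begin{proof}
It is enough to find such a $\theta_1$ with $\theta_1\cap\gamma\subseteq\theta$, since the same step can then be applied to $\gamma$. If $\gamma\subseteq\theta$, take $\theta_1=\nabla$. Otherwise, modularity gives $(\beta\vee(\theta\cap\gamma))\cap\gamma=\theta\cap\gamma$. So by Zorn's lemma there is $\theta_1\supseteq\beta$ maximal with $\theta_1\cap\gamma=\theta\cap\gamma$. By (M), the congruence $\theta^{\ast}\cap\gamma$ is contained in every congruence strictly above $\theta_1$, but not in $\theta_1$. Thus $\theta_1$ is c.m.i.
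\end{proof}

The second lemma adapts the argument by which Kearnes and Szendrei \cite{KS-par} show that critical relations have the parallelogram property.

\begin{lemma}
\label{parallelogram}Let $\bB_1,\ldots,\bB_k$ lie in a variety with a $k$-cube term, let $\mathbf{R}\leq\bB_1\times\ldots\times\bB_k$, and let $v\in B_1\times\ldots\times B_k$. Let $\eta,\eta'\in\Con(\mathbf{R})$ be the kernels of the projections onto the first coordinate and onto the remaining coordinates. Suppose that $w_1,\ldots,w_k\in R$, that each $w_i$ agrees with $v$ outside the $i$-th coordinate, and that $(w_1,w_2)\in\eta\vee\eta'$. Then $v\in R$.
\end{lemma}

\begin{proof}
Suppose not, and let $S\supseteq R$ be a subuniverse of the product that is maximal with $v\notin S$. Write tuples as pairs in $B_1\times(B_2\times\ldots\times B_k)$, with $v=(v_1,v')$. We claim that
\begin{equation}
(a,c),(a,c'),(a',c')\in S\quad\text{implies}\quad(a',c)\in S.\label{rect}
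\end{equation}
If $(a',c)\notin S$, then by maximality $v=g(a',c)$ for some unary polynomial $g$ with constants from $S$. This polynomial acts componentwise and maps $S$ into $S$. So the images of the three given pairs belong to $S$ and have the form $(b,v')$, $(b,e)$, $(v_1,e)$. The identities in (F1) yield
\begin{equation*}
v=P((b,v'),(b,e),(v_1,e);\,w_1,\ldots,w_k)\in S,
\end{equation*}
a contradiction. This proves (\ref{rect}).

Now consider $T=\{(a,c)\in R:(a,v')\in S\}$. This set contains $w_1$ and is a union of $\eta$-blocks. By (\ref{rect}) it is also a union of $\eta'$-blocks. Hence $w_2\in T$. The first coordinate of $w_2$ is $v_1$, so $v\in S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crt}]
Only (2)$\Rightarrow$(1) needs proof. Suppose that the system $(u_1,\pi_1),\ldots,(u_r,\pi_r)$ satisfies (2) and has no solution. Since the system is finite, a solution modulo the union of a chain of congruences is a solution modulo some member of the chain. So there is a maximal congruence $\alpha$ modulo which there is no solution. All hypotheses pass to $\bA/\alpha$ and the pairs $(u_i/\alpha,(\pi_i\vee\alpha)/\alpha)$. We may therefore assume that

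\begin{enumerate}
\item[(i)] there is a solution modulo $\beta$ if and only if $\beta\neq\Delta$.
\end{enumerate}

\noindent In particular $\bA$ is non-trivial. Next we note:

\begin{enumerate}
\item[(ii)] If $u$ is a solution modulo $\beta$ and modulo $\gamma$, and $\beta\cap\gamma\neq\Delta$, then $u$ is a solution modulo $\beta\cap\gamma$.
\end{enumerate}

\noindent Indeed, (i) gives a solution $w$ modulo $\beta\cap\gamma$, and $(u,w)\in\beta\cap\gamma$ by (U).\medskip

\noindent\textbf{Claim 1.} If $u$ is a solution modulo $\beta$ and modulo $\gamma$, then $u$ is a solution modulo $\beta\cap\gamma$.\medskip

Suppose not. Then $(u,u_i)\notin(\beta\cap\gamma)\vee\pi_i$ for some $i$, so there is a c.m.i.\ congruence $\theta\supseteq\beta\cap\gamma$ modulo which $u$ is not a solution. Take $\theta_1,\theta_2$ from Lemma \ref{modular}. As $u$ is a solution modulo both, (ii) forces $\theta_1\cap\theta_2=\Delta$. It now suffices to find an element $w$ that is a solution modulo each of $\theta$, $\theta_1$ and $\theta_2$. For then $w=u$ by (U), against the choice of $\theta$. When $d\geq 3$, such a $w$ is provided by (2).

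Let $d=2$. By (i), neither $\theta_1$ nor $\theta_2$ is $\Delta$. Hence they are incomparable, and both are c.m.i. Put
\begin{equation*}
\mu=\theta_1^{\ast}\cap\theta_2^{\ast},\qquad\mu_1=\theta_1\cap\theta_2^{\ast},\qquad\mu_2=\theta_1^{\ast}\cap\theta_2.
\end{equation*}
By (M), $\mu_1$ and $\mu_2$ are distinct atoms covered by $\mu$, so $[\Delta,\mu]$ has length two. Also by (M), $\delta\neq\Delta$ implies $\delta\cap\theta_j^{\ast}\neq\Delta$ for $j=1,2$. Applying this twice, we get
\begin{equation}
\delta\cap\mu\neq\Delta\quad\text{for every congruence }\delta\neq\Delta.\label{essential}
\end{equation}
By (ii), $u$ is a solution modulo $\mu_1$ and modulo $\mu_2$, so $\theta$ contains neither of them. Moreover $\theta\neq\Delta$, by (2) and (i). Thus $\theta\cap\mu$ is a third atom, and $[\Delta,\mu]$ is a diamond. By hypothesis it has infinitely many atoms.

Each of these atoms has the form $\psi\cap\mu$ with $\psi$ c.m.i., and hence contains $\pi_i\cap\mu$ for some $i$. Two distinct atoms must share the same $i$. For this $i$ we have $\pi_i\cap\mu=\Delta$, so $\pi_i=\Delta$ by (\ref{essential}). It follows that $u_i$ is a solution modulo every congruence modulo which there is one. We take $w=u_i$, and Claim 1 is proved.\medskip

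Call a tuple $(\eta_1,\ldots,\eta_l)$ of congruences \emph{irredundant} if $\bigcap_j\eta_j=\Delta$ and $\bigcap_{j\neq i}\eta_j\neq\Delta$ for every $i$. (The empty intersection is $\nabla$.)\medskip

\noindent\textbf{Claim 2.} There is an irredundant tuple of length $d+1$.\medskip

The tuple $(\Delta)$ is irredundant. Let $(\eta_1,\ldots,\eta_l)$ be irredundant, with $l\leq d$. By Zorn's lemma we can enlarge its entries until it is maximal among the $l$-tuples with intersection $\Delta$, and it remains irredundant. If every $\eta_j$ were meet irreducible, then (2) and Claim 1 would produce a solution modulo $\Delta$. So we may assume that $\eta_l=\beta\cap\gamma$ with $\beta,\gamma\supsetneq\eta_l$. Then $(\eta_1,\ldots,\eta_{l-1},\beta,\gamma)$ is irredundant: no $\eta_j$ can be omitted because the old tuple is irredundant, and neither $\beta$ nor $\gamma$ can be omitted because it is maximal. Claim 2 follows by induction.\medskip

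Let $k=d+1$, let $(\eta_1,\ldots,\eta_k)$ be irredundant, and identify $\bA$ with its image in $\bA/\eta_1\times\ldots\times\bA/\eta_k$. By (i) there is a solution $w_i$ modulo $\alpha_i=\bigcap_{j\neq i}\eta_j$. For fixed $j$, the elements $w_i$ with $i\neq j$ are solutions modulo $\eta_j$, so by (U) they lie in one $\eta_j$-block $v_j$. Thus $w_i$ agrees with $v=(v_1,\ldots,v_k)$ outside the $i$-th coordinate. Since $\alpha_2\subseteq\eta_1$, both $w_1$ and $w_2$ are solutions modulo $\eta_1\vee\alpha_1$, and (U) gives $(w_1,w_2)\in\eta_1\vee\alpha_1$. By Lemma \ref{parallelogram}, $v\in A$. This element is a solution modulo every $\eta_j$, and hence modulo $\Delta$ by Claim 1. This contradicts (i).
\end{proof}

\section{Term interpolation}

A \emph{point} of a class of $(\cL\cup\{f\})$-algebras is a pair $p=(\bA,\vec{a})$, with $\bA$ in the class and $\vec{a}\in A^n$. An $\cL$-term $t$ \emph{agrees with $f$ at $p$} if $t^{\bA}(\vec{a})=f^{\bA}(\vec{a})$. By considering $n$-generated subuniverses of products we see that (S$_d$) is equivalent to the following: for any $d$ points of $\Pu(\cK)$, some $\cL$-term agrees with $f$ at all of them.

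\begin{theorem}
\label{main}Let $d\geq 2$, and let $\cK$ be a class of $(\cL\cup\{f\})$-algebras such that $\cK_{\cL}$ is a J\'{o}nsson class with a $(d+1)$-cube term. If $d=2$, assume that no member of $\V(\cK_{\cL})$ has a finite diamond. The following are equivalent:

\begin{enumerate}
\item[(1)] Some $\cL$-term represents $f$ in $\cK$.

\item[(2)] For all $\bA_1,\ldots,\bA_d\in\Pu(\cK)$, every subuniverse of $(\bA_1\times\ldots\times\bA_d)_{\cL}$ is closed under $f$.
\end{enumerate}

\noindent Moreover, when $\V(\cK_{\cL})$ is locally finite it suffices to take $\bA_1,\ldots,\bA_d\in\cK$ in (2).
\end{theorem}

Two steps of the proof, the passage to $\HSPu(\cK)$ and the description of $f$ by finitely many equational cases, follow the treatment of arithmetical varieties in \cite{CV}. Theorem \ref{crt} takes the place of the global subdirect products used there.\medskip

\begin{proof}
(1)$\Rightarrow$(2) is clear.

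(2)$\Rightarrow$(1). Let $\cV=\V(\cK_{\cL})$ and $\cC=\HSPu(\cK)$. Lifting tuples along surjective homomorphisms, we see that at any $d$ points of $\cC$ some $\cL$-term agrees with $f$. As $d\geq 2$, it follows that $f$ preserves all subuniverses and all congruences of $\bA_{\cL}$, for every $\bA\in\cC$. Hence $\cC_{\cL}$ is a subclass of $\cV$ closed under $\mathbb{H}$, $\mathbb{S}$ and $\Pu$. Since $\cK_{\cL}$ is a J\'{o}nsson class, $\cC_{\cL}$ contains every subdirectly irreducible member of $\cV$.

Let $\bF$ be the $\cV$-free algebra on $x_1,\ldots,x_n$; we treat its elements as terms. For a point $p=(\bA,\vec{a})$ of $\cC$, let $\ker p$ be the kernel of the homomorphism $\bF\rightarrow\bA_{\cL}$ sending $\vec{x}$ to $\vec{a}$.

\begin{enumerate}
\item[(i)] Every meet irreducible $\theta\in\Con(\bF)$ is the kernel of a point of $\cC$.
\end{enumerate}

\noindent We must show that $\bF/\theta\in\cC_{\cL}$, which is clear for $\theta=\nabla$. Otherwise, let $Y$ be a finite non-empty set of pairs outside $\theta$. The congruence $\bigcap_{(s,t)\in Y}(\theta\vee\theta^{\bF}(s,t))$ is strictly above $\theta$, so some c.m.i.\ congruence $\psi_Y\supseteq\theta$ does not contain it. Then $\psi_Y\cap Y=\emptyset$. Hence $\bF/\theta$ embeds into an ultraproduct of the algebras $\bF/\psi_Y\in\cC_{\cL}$.

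\begin{enumerate}
\item[(ii)] If $\ker p\subseteq\ker q$ and $t$ agrees with $f$ at $p$, then $t$ agrees with $f$ at $q$.
\end{enumerate}

\noindent Take a term $s$ agreeing with $f$ at both points. Then $(s,t)\in\ker p\subseteq\ker q$.

Call a pair $(t,\pi)$ \emph{good} if $t\in F$, $\pi$ is a finitely generated congruence of $\bF$, and $t$ agrees with $f$ at every point of $\cC$ whose kernel contains $\pi$. For finitely generated $\pi$, the condition $\pi\subseteq\ker q$ is expressed by a finite conjunction of equations. Also, compactness is available in $\cC$, since this class is closed under ultraproducts. Given a point $p$ and a term $t$ agreeing with $f$ at $p$, (ii) says that the equations in $\ker p$ imply $f(\vec{x})=t(\vec{x})$ in $\cC$. Finitely many of them suffice, so there is a good pair $(t,\pi)$ with $\pi\subseteq\ker p$. A second use of compactness gives:

\begin{enumerate}
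\item[(iii)] There are good pairs $(u_1,\pi_1),\ldots,(u_r,\pi_r)$ such that the kernel of each point of $\cC$ contains some $\pi_i$.
\end{enumerate}

\noindent By (i), these pairs form a covering system in $\bF$.

\begin{enumerate}
\item[(iv)] If $t$ agrees with $f$ at $p$, then $t$ is a solution of this system modulo $\ker p$.
\end{enumerate}

\noindent Let $\psi\supseteq\ker p\vee\pi_i$ be c.m.i., and write $\psi=\ker q$ by (i). Both $t$ and $u_i$ agree with $f$ at $q$, by (ii) and by goodness. So $(t,u_i)\in\psi$. As $\psi$ was arbitrary, $(t,u_i)\in\ker p\vee\pi_i$.

By (i) and (iv), the system satisfies (2) of Theorem \ref{crt}, and thus has a solution $u\in F$. Given a point $p$, choose $i$ with $\pi_i\subseteq\ker p$. Then $u$, $u_i$ and $f$ take the same value at $p$. So $u$ represents $f$.

For the moreover part, note that $\bF$ is finite. By \L o\'{s}'s theorem, for each point of $\Pu(\cK)$ there is a point of $\cK$ at which exactly the same elements of $F$ agree with $f$. Hence (2) follows from its restriction to $\cK$.
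\end{proof}

A variety with a near-unanimity term is congruence distributive. So its generating classes are J\'{o}nsson classes, and its members have no diamonds. Theorem \ref{main} therefore contains the theorem of \cite{Va} and, with it, both Baker-Pixley theorems of \cite{CV}. The next lemma supplies further cases in which two factors are enough.

\begin{lemma}
\label{torsionfree}Let $\cV$ be a torsion-free congruence modular variety. Then no expansion of a member of $\cV$ has a finite diamond.
\end{lemma}

\begin{proof}
Let $\bA$ be such an expansion, and suppose it has a diamond. Passing to a quotient, we may assume that the diamond is an interval $[\Delta,\mu]$, with distinct atoms $\mu_1,\mu_2,\mu_3$. Additivity of the commutator gives
\begin{equation*}
[\mu,\mu]=[\mu_1\vee\mu_2,\mu_1\vee\mu_3]\subseteq\mu_1\vee(\mu_2\cap\mu_3)=\mu_1,
\end{equation*}
and likewise $[\mu,\mu]\subseteq\mu_2$. So $\mu$ is abelian. It is then abelian in the reduct as well, and its blocks are torsion-free groups. For $j\geq 0$ put
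\begin{equation*}
\nu_j=\{(a,\,c+j(b-a)):a\mathrel{\mu_1}b\mathrel{\mu_2}c\text{ and }a\mathrel{\mu_3}c\}.
\end{equation*}
By (F2), $\nu_j$ is a reflexive subuniverse of $\bA^2$ contained in $\mu$, and hence a congruence. We show that the $\nu_j$ are pairwise distinct.

Fix $(a,c)\in\mu_3$ with $a\neq c$. Since $\mu=\mu_1\circ\mu_2$, there is $b$ with $a\mathrel{\mu_1}b\mathrel{\mu_2}c$, and $b\neq a$ because $\mu_2\cap\mu_3=\Delta$. If $\nu_j=\nu_l$, then $c+j(b-a)=c'+l(b'-a)$ for some triple $(a,b',c')$ of the same kind. Reducing modulo $\mu_1$ gives $(c,c')\in\mu_1\cap\mu_3$, so $c=c'$. Then $(b,b')\in\mu_1\cap\mu_2$, so $b=b'$. Thus $(j-l)(b-a)=0$, and $j=l$.
\end{proof}

\subsection*{Applications to Maltsev varieties and finite algebras}

\begin{corollary}
\label{maltsev}Let $\cV$ be a congruence permutable variety, and let $\cM\subseteq\cV$ contain all its subdirectly irreducible members. Then $\cM$ has $\BP_3$. If $\cV$ is torsion-free, then $\cM$ has $\BP_2$.
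\end{corollary}

\begin{proof}
$\cM$ is a J\'{o}nsson class with a $2$-cube term. Apply Theorem \ref{main} and Lemma \ref{torsionfree}.
\end{proof}

The first assertion applies to every variety of groups, rings or loops. The second applies to every variety of associative or Lie algebras over a field of characteristic zero.

\begin{corollary}
Let $\bA$ be a finite algebra with a $k$-cube term, and suppose that the subdirectly irreducible members of $\V(\bA)$ lie in $\mathbb{HS}(\bA^l)$. Put $N=l\cdot\max(3,k-1)$. For $f:A^n\rightarrow A$, the following are equivalent:

\begin{enumerate}
\item[(1)] $f$ is a term operation of $\bA$.

\item[(2)] $f$ preserves every subuniverse of $\bA^N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem \ref{main} with $\cK=\{(\bA,f)^l\}$ and $d=\max(3,k-1)$.
\end{proof}

\subsection*{Applications to modules}

Recall that an $R$-module is a \emph{cogenerator} if every $R$-module embeds into one of its powers. The simple case of the next result shows that the theorem of Kearnes and Szendrei on simple modules \cite[Theorem 5.1]{KS-ultra} is also an instance of Theorem \ref{main}.

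\begin{proposition}
Let $\bM$ be an $R$-module that is a cogenerator or is simple. Then $\{\bM\}$ is a J\'{o}nsson class, and hence has $\BP_3$.
\end{proposition}

\begin{proof}
A subdirectly irreducible module that embeds into a power of $\bM$ embeds into $\bM$. This settles the first case.

Let $\bM$ be simple. We may assume that it is faithful, and we regard $M$ as a right vector space over its division ring $D$ of endomorphisms. The finitely generated submodules of a subdirectly irreducible module have the form $R^n/\theta$, with $\theta$ a meet irreducible submodule of $R^n$. So it suffices to show that these belong to $\HSPu(\bM)$. Identify each element of $R^n$ with the $D$-linear map $M^n\rightarrow M$ that it defines. We show that for any $r_1,\ldots,r_l\in R^n-\theta$ there is $\vec{a}\in M^n$ with all $r_j(\vec{a})\neq 0$. Compactness then gives a tuple in an ultrapower of $\bM$ whose annihilator is contained in $\theta$, as required.

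Suppose instead that the kernels of $r_1,\ldots,r_l$ cover $M^n$. By Neumann's lemma \cite{Ne}, when finitely many subgroups cover a group, those of finite index already do. So we may assume that each $r_j$ has finite image. As $\theta$ is meet irreducible, there are $s_j\in R$ such that the elements $s_jr_j$ are congruent modulo $\theta$ and lie outside $\theta$. Let $b_1,\ldots,b_h$ be a basis of the image of $s_1r_1$. Some entry of $s_1r_1$ is a non-zero element of $R$ of finite rank. Multiplying it on both sides and using Jacobson's density theorem, we obtain $e_1,\ldots,e_h\in R$ of rank one with $e_ib_i=b_i$ and $e_ib_j=0$ for $j\neq i$. Then $s_1r_1=\sum_ie_is_1r_1$, so $e_is_1r_1\notin\theta$ for some $i$.

Fix this $i$, and put $b=b_i$ and $\varphi_j=e_is_jr_j$. The $\varphi_j$ are congruent modulo $\theta$ and their kernels cover $M^n$. So $(b,\ldots,b)$ is not in the image of $(\varphi_1,\ldots,\varphi_l):M^n\rightarrow(bD)^l$. Choose a $D$-linear map $(bD)^l\rightarrow bD$ that vanishes on this image and sends $(b,\ldots,b)$ to $b$. Since $Rb=M$, it has the form $\vec{z}\mapsto\sum_jc_jz_j$ with $c_j\in R$. Thus $\sum_jc_j\varphi_j=0$ and $\sum_jc_j\varphi_1=\varphi_1$. Hence $\varphi_1=\sum_jc_j(\varphi_1-\varphi_j)\in\theta$, a contradiction.
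\end{proof}

\section{Necessity of the hypotheses}

We now determine which identities force the Baker-Pixley property. The varieties in this section need not be idempotent or locally finite.

\begin{theorem}
\label{char}Let $\cV$ be a variety and let $d\geq 2$. The following are equivalent:

\begin{enumerate}
\item[(1)] Every J\'{o}nsson class over $\cV$ has $\BP_d$.

\item[(2)] $\cV$ has a $(d+1)$-cube term and, if $d=2$, it is torsion-free.
\end{enumerate}

\noindent Moreover, every J\'{o}nsson class over $\cV$ has $\BP_\omega$ if and only if $\cV$ has a cube term.
\end{theorem}

\begin{theorem}
\label{char-nu}Let $\cV$ be a variety and let $d\geq 2$. The following are equivalent:

\begin{enumerate}
\item[(1)] Every class over $\cV$ has $\BP_d$.

\item[(2)] $\cV$ has a $(d+1)$-ary near-unanimity term.
\end{enumerate}

\noindent Moreover, every class over $\cV$ has $\BP_\omega$ if and only if $\cV$ has a near-unanimity term.
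\end{theorem}

In Theorem \ref{char-nu}, the implication (2)$\Rightarrow$(1) is Vaggione's theorem. Its converse shows that some restriction on the class is unavoidable once we go beyond near-unanimity. Related converses are known for partial functions \cite{BP} and for global representations \cite{Ca}. Both theorems are proved at the end of the section, after the counterexamples have been built.

\subsection*{Varieties without a cube term}

Let $\cV$ be a non-trivial variety and let $\bF$ be its free algebra on $x,y$. Put $\bar{x}=(x,\ldots,x)\in F^k$, and let $\bar{y}_j$ be the result of replacing the $j$-th entry of $\bar{x}$ by $y$. Let $N_k$ and $Q_k$ be the subuniverses of $\bF^k$ generated by $\{\bar{y}_1,\ldots,\bar{y}_k\}$ and by $\{x,y\}^k-\{\bar{x}\}$, respectively. For $k\geq 3$, the variety $\cV$ has a $k$-ary near-unanimity term iff $\bar{x}\in N_k$, and it has a $k$-cube term iff $\bar{x}\in Q_k$.

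The next lemma says that congruence distributivity can be imposed without creating cube terms. Compare the description by compatible crosses, in \cite{KS-blockers}, of idempotent varieties without a cube term.

\begin{lemma}
\label{jonsson}There are ternary operations $J_1,J_2,J_3$ on $F$ that preserve every $Q_k$ and satisfy J\'{o}nsson's identities
\begin{gather*}
J_i(a,b,a)=a,\qquad J_1(a,a,c)=a,\qquad J_3(a,c,c)=c,\\
J_1(a,c,c)=J_2(a,c,c),\qquad J_2(a,a,c)=J_3(a,a,c).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the endomorphism of $\bF$ sending both $x$ and $y$ to $y$. The following two properties hold for the generators of $Q_k$, and hence for all $q\in Q_k$.

\begin{enumerate}
\item[(i)] $\varepsilon(q_1)=\ldots=\varepsilon(q_k)$.

\item[(ii)] Applying $\varepsilon$ to any one coordinate of $q$ gives a member of $Q_k$.
\end{enumerate}

\noindent If $\varepsilon(a)$, $\varepsilon(b)$ and $\varepsilon(c)$ have a common value $o$, define
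\begin{align*}
J_1(a,b,c)&=a\text{ if }a\in\{b,c\},\text{ and }o\text{ otherwise},\\
J_2(a,b,c)&=a\text{ if }a=c,\text{ and }o\text{ otherwise},\\
J_3(a,b,c)&=c\text{ if }c\in\{a,b\},\text{ and }o\text{ otherwise}.
\end{align*}
On the remaining triples, let all three operations take the value $c$ if $\varepsilon(b)=\varepsilon(c)$, and the value $a$ otherwise.

The identities in the first line are immediate. For those in the second line we may take $a\neq c$. If $\varepsilon(a)=\varepsilon(c)$, all four expressions equal $o$. If not, the first two equal $c$ and the last two equal $a$.

Let $q,r,s\in Q_k$. By (i), the triple $(\varepsilon(q_j),\varepsilon(r_j),\varepsilon(s_j))$ does not depend on $j$. So $J_i(q,r,s)$ is obtained from $q$ or from $s$ by applying $\varepsilon$ to a possibly empty set of coordinates. By (ii) it lies in $Q_k$.
\end{proof}

\begin{proposition}
\label{counter}Let $\cV$ be a variety and let $d\geq 2$.

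\begin{enumerate}
\item[(1)] If $\cV$ has no $(d+1)$-ary near-unanimity term (resp.\ no near-unanimity term), then some member of $\cV$ has an expansion $\bA$ such that $\{\bA\}$ fails $\BP_d$ (resp.\ $\BP_\omega$).

\item[(2)] If $\cV$ has no $(d+1)$-cube term (resp.\ no cube term), then there is such an $\bA$ with $\V(\bA)$ congruence distributive.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\cV$ is non-trivial. Let $I=\{1,\ldots,d+1\}$ (resp.\ $I=\{1,2,\ldots\}$), and let $\bC$ be the $\cV$-free algebra on $Z=\{z_i:i\in I\}$. Define unary operations $f$ and $g_j$, $j\in I$, on $F\times C$ by
\begin{equation*}
f(a,c)=\begin{cases}(x,c)&\text{if }c\in Z,\\(a,c)&\text{if }c\notin Z,\end{cases}
\qquad
g_j(a,c)=\begin{cases}(y,c)&\text{if }c=z_j,\\f(a,c)&\text{if }c\neq z_j.\end{cases}
\end{equation*}
For (1), let $\bA$ be $\bF\times\bC$ expanded by the $g_j$. For (2), add also the operations $J_i\times M$, $i=1,2,3$. Here $M$ is the majority operation on $C$ given by $M(a,b,c)=c$ if $b=c$, and $M(a,b,c)=a$ otherwise. These three operations satisfy the identities of Lemma \ref{jonsson}, so in this case $\V(\bA)$ is congruence distributive \cite{Jo}.

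For $i\neq j$, the sentence $\forall w\,(g_i(w)=f(w)\vee g_j(w)=f(w))$ holds in $(\bA,f)$, and hence in its ultrapowers. So at each point of an ultrapower at most one $g_j$ disagrees with $f$. It follows that $\{(\bA,f)\}$ satisfies (S$_l$) for every finite $l<|I|$.

Suppose that a term $t$ represents $f$. Let $k=d+1$ (resp.\ choose $k\geq 3$ such that $j\leq k$ for every $g_j$ occurring in $t$). Let $G$ be the subuniverse of $\bC^k$ generated by $\bar{z}=(z_1,\ldots,z_k)$. Its members are the tuples $(u(z_1),\ldots,u(z_k))$, with $u$ a unary term of $\cV$. By freeness, two members of $G$ that agree in one coordinate are equal, and no member other than $\bar{z}$ has an entry in $Z$. In particular $M$ preserves $G$.

Put $T=N_k$ in case (1) and $T=Q_k$ in case (2), and regard $T\times G$ as a subset of $A^k$. For $j\leq k$, the operation $g_j$ sends $(q,\bar{z})$ to $(\bar{y}_j,\bar{z})$ and fixes all other members of $T\times G$. So $T\times G$ is closed under every operation occurring in $t$, and hence under $f$. But $f$ sends $(\bar{y}_1,\bar{z})$ to $(\bar{x},\bar{z})$. Thus $\bar{x}\in T$, against the hypothesis on $\cV$.
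\end{proof}

\subsection*{Varieties with torsion}

\begin{proposition}
\label{torsion}If a congruence modular variety $\cV$ is not torsion-free, then some J\'{o}nsson class over $\cV$ fails $\BP_2$.
\end{proposition}

\begin{proof}
Take $\bB\in\cV$ and an abelian congruence $\alpha$ of $\bB$ such that some block has an element of prime order $p$. By (F2), the pairs $(a,b)\in\alpha$ with $a+p(b-a)=a$ form a congruence, and we replace $\alpha$ by it. Now every block is an affine space over $\mathbb{F}_p$, and some block contains a line $\ell$. Fix an origin $0\in\ell$.

Call an operation on $B$ \emph{admissible} if its restriction to each product of blocks is an affine map into a block. The admissible operations contain the projections and are closed under composition. By (F2) they include the basic operations of $\bB$. Let $\bA$ be the expansion of $\bB$ by all admissible operations. Among them are the constant $0$ and an operation $e$ that retracts the block of $0$ affinely onto $\ell$ and takes the value $0$ elsewhere.

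An equation that holds in $\bA$ when certain variables range over $\ell$ holds in every $\bC\in\V(\bA)$ when those variables range over $e(C)$. We use this repeatedly. For instance, $e(C)$ is an $\mathbb{F}_p$-vector space under $a+b=m(a,0,b)$.\medskip

\noindent\textbf{Claim 1.} If $\bC\in\V(\bA)$ and $a\in e(C)$, then $\theta^{\bC}(a,0)$ consists of the pairs $(t(a,\vec{c}),t(0,\vec{c}))$, with $t$ a term and $\vec{c}$ a tuple from $C$.\medskip

These pairs form the least reflexive subuniverse $\rho$ of $\bC^2$ containing $(a,0)$. Each $(u,v)\in\rho$ satisfies $m(u,v,v)=u$ and $m(v,u,u)=v$, because the corresponding equations hold in $\bA$. So for $(u,v),(v,w)\in\rho$ we have
\begin{equation*}
(v,u)=m((v,v),(u,v),(u,u)),\qquad(u,w)=m((u,v),(v,v),(v,w)).
\end{equation*}
Hence $\rho$ is symmetric and transitive.\medskip

\noindent\textbf{Claim 2.} For each term $t(z,\vec{w})$ there is an admissible operation $t'$, with values in $\ell$, such that in $\bA$
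\begin{equation*}
t'(v,v,\vec{w})=0,\qquad t\bigl(t'(t(z,\vec{w}),t(0,\vec{w}),\vec{w}),\vec{w}\bigr)=t(z,\vec{w})\quad\text{for }z\in\ell.
\end{equation*}

Let $X$ be the block of $t(0,\vec{w})$. For $z\in\ell$ we have $t(z,\vec{w})=t(0,\vec{w})+\lambda(z)$, where $\lambda$ is a linear map from $\ell$ to the space of translations of $X$. Both $X$ and $\lambda$ depend only on the blocks of the entries of $\vec{w}$. For each choice of these blocks fix a linear map $\lambda'$ with $\lambda\lambda'\lambda=\lambda$. Then let $t'(u,v,\vec{w})$ be $\lambda'(u-v)$ if $u,v\in X$, and $0$ otherwise.\medskip

\noindent\textbf{Claim 3.} If $\bC\in\V(\bA)$ is subdirectly irreducible, then $|e(C)|\leq p$.\medskip

Let $\mu$ be the monolith of $\bC$, and suppose that $e(C)$ has a non-zero element $a$. Take $(u,v)\in\mu$ with $u\neq v$. By Claim 1, $(u,v)=(t(a,\vec{c}),t(0,\vec{c}))$ for some $t$ and $\vec{c}$. Put $a'=t'(u,v,\vec{c})\in e(C)$. By Claim 2 we have $(a',0)\in\mu$ and $t(a',\vec{c})=u\neq v$, so $a'\neq 0$.

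Let $\Lambda$ be the set of all maps on $e(C)$ of the form $z\mapsto e(s(z,\vec{c}))-e(s(0,\vec{c}))$, with $s$ any term and $\vec{c}$ any tuple from $C$. In $\bA$ the maps of this form are multiplications by scalars. So the members of $\Lambda$ are linear, commute with one another, and satisfy $\lambda^p=\lambda$. For each non-zero $b\in e(C)$ we have $(a',0)\in\theta^{\bC}(b,0)$, and Claim 1 gives $\lambda\in\Lambda$ with $\lambda(b)=a'$. Thus every non-zero $\Lambda$-invariant subspace contains $a'$. For each $\lambda\in\Lambda$, the space $e(C)$ is the direct sum of the eigenspaces of $\lambda$, and these are $\Lambda$-invariant. So only one of them is non-zero, and $\lambda$ is a scalar. Hence every $b\in e(C)$ is a multiple of $a'$, and Claim 3 is proved.\medskip

Let $\cM=\{\bC\in\V(\bA):|e(C)|\leq p\}$. This class contains $\bA$, and by Claim 3 it is a J\'{o}nsson class. Let $\cK$ consist of the members of $\cM$ expanded by
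\begin{equation*}
f(x,y)=\begin{cases}e(x)&\text{if }e(y)=0,\\0&\text{if }e(y)\neq 0.\end{cases}
\end{equation*}
The class $\cK$ is closed under ultraproducts. To check (S$_2$), consider two points $(\bC_i,(a_i,b_i))$, $i=1,2$. If both $e(b_i)$ are zero, the term $e(x)$ agrees with $f$ at both points. If neither is zero, the term $0$ does. If $e(b_1)=0$ and $e(b_2)\neq 0$, then $e(a_2)=j\,e(b_2)$ for some $j\in\mathbb{F}_p$, and the term $e(x)-j\,e(y)$ does.

Finally, for $0\neq b\in\ell$ we have $f(b,0)=b$ and $f(0,0)=f(0,b)=f(b,b)=0$. So $f$ is not affine on $\ell\times\ell$, and no term represents it in $\bA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
(2)$\Rightarrow$(1) follows from Theorem \ref{main} and Lemma \ref{torsionfree}.

(1)$\Rightarrow$(2). By J\'{o}nsson's lemma, the algebra in Proposition \ref{counter}(2) forms a J\'{o}nsson class. So $\cV$ has a $(d+1)$-cube term, and is congruence modular by (F1). If $d=2$, it is torsion-free by Proposition \ref{torsion}.

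For the moreover part, a $k$-cube term yields $\BP_d$ with $d=\max(3,k-1)$, and hence $\BP_\omega$. The converse is again Proposition \ref{counter}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{char-nu}]
In both assertions the near-unanimity term is sufficient by the paragraph following the proof of Theorem \ref{main}, and necessary by Proposition \ref{counter}(1).
\end{proof}

Since the counterexamples in Proposition \ref{counter} are single algebras, we also obtain a statement about clones: a variety has a near-unanimity term if and only if every expansion of each of its members has an ultralocally closed clone.

Theorems \ref{char} and \ref{char-nu} concern all the classes over a variety at once. An individual class may have $\BP_d$ for other reasons, as the finite algebras of \cite{AMM} show, and we have not characterized the individual classes that do.

\begin{thebibliography}{99}
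\bibitem{AMM} E. Aichinger, P. Mayr and R. McKenzie, \textit{On the number of finite algebraic structures}, J. Eur. Math. Soc. \textbf{16} (2014), 1673--1686.

\bibitem{BP} K. Baker and A. Pixley, \textit{Polynomial interpolation and the Chinese Remainder Theorem for algebraic systems}, Math. Z. \textbf{143} (1975), 165--174.

\bibitem{BIMMVW} J. Berman, P. Idziak, P. Markovi\'{c}, R. McKenzie, M. Valeriote and R. Willard, \textit{Varieties with few subalgebras of powers}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1445--1473.

\bibitem{Ca} M. Campercholi, \textit{Global representations of algebras with a near-unanimity term}, arXiv:2609.01445 (2026).

\bibitem{CV} M. Campercholi and D. Vaggione, \textit{Semantical conditions for the definability of functions and relations}, arXiv:1506.07501 (2015).

\bibitem{CV2} M. Campercholi and D. Vaggione, \textit{A short proof of the Baker-Pixley theorem for classes}, Internat. J. Algebra Comput. \textbf{33} (2023).

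\bibitem{FM} R. Freese and R. McKenzie, Commutator Theory for Congruence Modular Varieties, London Math. Soc. Lecture Note Ser. \textbf{125}, Cambridge University Press, 1987.

\bibitem{Jo} B. J\'{o}nsson, \textit{Algebras whose congruence lattices are distributive}, Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{KS-par} K. Kearnes and \'{A}. Szendrei, \textit{Clones of algebras with parallelogram terms}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250005.

\bibitem{KS-dual} K. Kearnes and \'{A}. Szendrei, \textit{Dualizable algebras with parallelogram terms}, arXiv:1502.02192 (2015).

\bibitem{KS-blockers} K. Kearnes and \'{A}. Szendrei, \textit{Cube term blockers without finiteness}, arXiv:1609.02605 (2016).

\bibitem{KS-ultra} K. Kearnes and \'{A}. Szendrei, \textit{Ultralocally closed clones}, arXiv:2004.00228 (2020).

\bibitem{Ne} B. H. Neumann, \textit{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

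\bibitem{Va} D. Vaggione, \textit{Infinitary Baker-Pixley theorem}, Algebra Universalis \textbf{79} (2018).
\end{thebibliography}
\end{document}
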